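# Large percolating networks of stick nanowires: exact dependence of the resistance on wire, junction and electrode resistances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the resistance of a large planar network of random widthless nanowires depends on the wire resistance $\rho l^*$, the junction resistance $R_c$ and the electrode contact resistance $R_{m,w}$. Benda, Cancès and Lebental found by simulation that it is close to $A\rho l^*+BR_c+CR_{m,w}$. We prove that, at every reduced density $n$ above the percolation threshold,

$$R^{eq}\sim\left[\int_0^1\frac{\mu_n(d\lambda)}{\lambda\rho l^*+(1-\lambda)R_c}\right]^{-1}+\frac{2\pi l^*}{n\,\theta(n)L}\,R_{m,w}$$

as the electrode separation $L$ grows. The measure $\mu_n$ is purely geometrical, and $\theta(n)$ is a half-plane percolation probability. The electrode term is therefore additive to leading order. The wire and junction terms never are: $\mu_n$ has infinite support, so no rational formula is exact at any supercritical density. Placing $k$ additive branches in parallel gives an error that is exponentially small in $k$, uniformly in the density.

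## I. Introduction

Random nanowire films are used as transparent electrodes and as sensors. In a sensor the geometry is frozen, while the environment changes the resistances of the wires and of their contacts. Interpreting a measurement then requires the dependence of the total resistance on each of these.

The geometrical parameters are the aspect ratio $L/l^*$ and the reduced density $n=Nl^{*2}/L^2$ of the $N$ wires. Large films conduct when $n>n_c\approx5.64$ [3]. The multi-nodal representation [2] turns such a film into a circuit containing both wire and junction resistances.

Žeželj and Stanković [4] proposed an expression that is linear in these two resistances. Benda, Cancès and Lebental [1] added the electrode contacts. They fitted

$$R^{eq}\simeq A\rho l^*+BR_c+CR_{m,w}\tag{1}$$

to simulations and reported it to be accurate at all densities above percolation. Mean-field theories of dense films [5,6] give a nonlinear expression instead. In that framework, Tarasevich, Eserkepov and Vodolazskaya [7] obtained an additive electrode term by assigning the average voltage drop to all $N_b$ contacts of an electrode.

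Rigorous homogenization [8,9] gives the existence of a limiting conductivity for large classes of random networks with perfect electrodes. It does not treat electrode contact resistance or decide whether (1) holds.

| Reference | Expression | Method | Range |
|---|---|---|---|
| [4] | $A\rho l^*+BR_c$ | Empirical | No electrode term |
| [1] | Eq. (1) | Fit | $L/l^*=4$, $n\lesssim5n_c$ |
| [5,6] | $1/R\propto(1-t^{-1}\tanh t)/\rho$, with $t^2\propto n\rho l^*/R_c$ | Mean field | Dense films |
| [7] | $R+2R_{m,w}/N_b$ | Mean field | Dense films |
| This work | Eq. (8) | Proof | All $n>n_c$, large devices |

*Table I. Expressions for the resistance of planar stick networks.*

Here we settle which part of (1) is exact in large devices. The series form of [7] holds at every supercritical density, provided that only the contacts of the infinite cluster are counted. The separation of wire and junction terms fails at every supercritical density, and so does any rational replacement.

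Two of our tools are classical. One is the spectral representation of Bergman, Milton, Golden and Papanicolaou [10], whose use for networks is described in [11]. The other is Tartar's method of testing against a divergence-free field [12]. To our knowledge, the proof of the electrode law and the non-rationality theorem are new.

## II. Method

The wires have independent uniform centres in $Q=[0,L]^2$ and independent uniform orientations. Points are written $(r_1,r_2)$. The electrodes are the lines $r_2=0$ and $r_2=L$, and the parts of wires beyond them are removed. This is the model of [1], with the electrodes extended past the corners of $Q$.

A crossing of two wires is a *junction*, and a crossing of a wire and an electrode is a *contact*. We assume $\rho,R_c>0$ and $R_{m,w}\ge0$. We put $x=\rho l^*/R_c$ and take $l^*=1$, except in final formulas.

A potential $u$ assigns a function $u_w(s)$ of arc length to each wire $w$. The conductance $G=1/R^{eq}$ is the minimum of the power

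$$\mathcal D(u)=\frac1\rho\sum_w\int(\partial_su_w)^2ds+\frac1{R_c}\sum_{\rm junctions}(u_w-u_{w'})^2+\frac1{R_{m,w}}\sum_{\rm contacts}(u_w-V)^2,\tag{2}$$

where $V=0$ on the lower electrode and $V=1$ on the upper one. If $R_{m,w}=0$, the last term becomes a constraint. The minimizer can be taken in $[0,1]$, and the trial potential $r_2/L$ gives $G\le N/(\rho L^2)$. By Thomson's principle, $R^{eq}$ is nondecreasing, concave and homogeneous of degree one in the three resistances. Adding a wire cannot increase it.

A *current pattern* $h$ consists of wire currents $I_w(s)$ and junction currents $J_{ww'}=-J_{w'w}$. We count currents towards increasing potential. Kirchhoff's current law reads

$$\sum_w\int I_w\,\partial_s\phi_w\,ds+\sum_{\rm junctions}J_{ww'}(\phi_{w'}-\phi_w)=0\tag{3}$$

for all Lipschitz functions $\phi_w$ on finitely many wires. We write $dh_1$ and $dh_2$ for the horizontal and vertical components of the current element $I_w\,ds$.

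*The infinite network:* Let $\omega$ be a Poisson configuration of wires of density $n$ in the plane. A pattern is *stationary* if it is a measurable function of $\omega$ that commutes with translations. Let $\mathcal E_{\rm wire}(h)$, $\mathcal E_{\rm junc}(h)$ and $\bar h_a$ be the means per unit area of $\int I^2ds$, $\sum J^2$ and $dh_a$.

The stationary patterns that satisfy (3) and have finite $\mathcal E_{\rm wire}+\mathcal E_{\rm junc}$ form a Hilbert space $\mathcal H$. On it, $h\mapsto\bar h_2$ is continuous. Put $\mathcal E=\rho\,\mathcal E_{\rm wire}+R_c\,\mathcal E_{\rm junc}$, and define $j\in\mathcal H$ by $\mathcal E(j,h)=\bar h_2$ for all $h\in\mathcal H$. Then

$$\sigma:=\max_{h\in\mathcal H}\,\bigl[2\bar h_2-\mathcal E(h)\bigr]=\bar j_2=\mathcal E(j).\tag{4}$$

Uniqueness and reflection symmetry give $\bar j_1=0$. We write $R_\square=1/\sigma$.

Let the vector $g$ represent $\bar h_2$, and let the operator $0\le T\le1$ represent $\mathcal E_{\rm wire}$. If $\mu_n$ is the spectral measure of $T$ in the vector $g$, then

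$$j=[\rho T+R_c(1-T)]^{-1}g,\qquad \frac1{R_\square}=\int_0^1\frac{\mu_n(d\lambda)}{\lambda\rho l^*+(1-\lambda)R_c}.\tag{5}$$

The measure $\mu_n$ depends only on $n$.

*The half-plane network:* Keep the wires centred in $r_2>0$ and cut them at $r_2=0$. There are $n/\pi$ contacts per unit length. Let $\theta(n)$ be the fraction of them that belong to an infinite cluster, and put

$$\nu=n\,\theta(n)/\pi.\tag{6}$$

Appendix A shows that $\sigma>0$ and $\theta>0$ whenever $n>n_c$.

## III. Results

*For a given network:* Let $K_0$ and $K_1$ count the contacts, on the two electrodes, of the clusters that touch both electrodes. Consider the equilibrium current of unit strength. Its power in the wires and junctions is at least $R^{eq}(\rho,R_c,0)$. Its contact currents sum to one on each electrode, so the Cauchy–Schwarz inequality gives

$$R^{eq}(\rho,R_c,R_{m,w})\ge R^{eq}(\rho,R_c,0)+\left(\frac1{K_0}+\frac1{K_1}\right)R_{m,w}.\tag{7}$$

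The first theorem shows that this bound is asymptotically attained.

*For large random networks:*

**Theorem 1.** Fix $n>n_c$ and $0<x_-<x_+<\infty$, and define

$$\boxed{\ \mathcal R=\left[\int_0^1\frac{\mu_n(d\lambda)}{\lambda\rho l^*+(1-\lambda)R_c}\right]^{-1}+\frac{2\pi l^*}{n\,\theta(n)L}\,R_{m,w}\ }\tag{8}$$

As $N\to\infty$ with $L/l^*=\sqrt{N/n}$,

$$\sup_{x_-\le x\le x_+,\ R_{m,w}\ge0}\ \left|\frac{R^{eq}}{\mathcal R}-1\right|\longrightarrow0\quad\text{in probability.}$$

The proof is in Appendix B. At unit voltage the total power stays bounded, while the length of an electrode grows. The potential is therefore almost constant locally on each cluster, even next to an electrode. This lets the contacts of the infinite cluster share the current equally.

Equation (8) describes the film as a parallel bundle of pathways, each with an additive resistance. Equation (1) is the case in which $\mu_n$ is a single atom. This case never occurs.

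**Theorem 2.** For every $n>n_c$, the support of $\mu_n$ is infinite. Hence $R_\square/R_c$ is a strictly concave function of $x$, and it does not coincide with a rational function on any interval.

The first assertion is proved in Appendix C. The others follow from it. The function is concave by (4) and analytic by (5). By Stieltjes inversion, it can be rational only if $\mu_n$ has finite support. In particular, it is nowhere affine. By contrast, the resistance of each finite network is rational [1].

Theorems 1 and 2 give an error floor for (1). Take $R_{m,w}=0$ and compare the two ends of $[x_-,x_+]$ with its midpoint. There is an $\varepsilon>0$ such that, with probability tending to one, no coefficients $A,B,C$ achieve relative error below $\varepsilon$ over that interval. This holds even if they are fitted to the sample.

*With finitely many branches:* The classical conjugate-gradient estimate [13] turns (8) into practical formulas.

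**Proposition 3.** For each $k\ge1$ there is a sum of at most $k$ terms,

$$\sigma_k=\sum_i\frac1{A_i\rho l^*+B_iR_c},\qquad A_i,B_i\ge0,$$

with coefficients depending only on $n$, $k$ and $x_\pm$, such that on $[x_-,x_+]$

$$0\le1-\sigma_kR_\square\le4q^{2k},\qquad q=\frac{(x_+/x_-)^{1/4}-1}{(x_+/x_-)^{1/4}+1}.\tag{9}$$

*Proof.* Put $R_c=1$ and $x_0=\sqrt{x_-x_+}$. Let $g_0$ and $T_0$ be the analogues of $g$ and $T$ for the inner product $x_0\mathcal E_{\rm wire}+\mathcal E_{\rm junc}$. Restrict the maximum (4) to the span of $g_0,T_0g_0,\dots,T_0^{k-1}g_0$. Diagonalizing both power forms on this span gives a maximum $\sigma_k$ of the stated form.

We have $j=S^{-1}g_0$, where $S=1+(x-x_0)T_0$ has its spectrum between $1$ and $x/x_0$. The span contains $j-P(S)j$ for every polynomial $P$ of degree at most $k$ with $P(0)=1$. Hence $\sigma-\sigma_k\le\mathcal E(P(S)j)\le\sigma\max|P|^2$. A rescaled Chebyshev polynomial has $\max|P|\le2q^k$ on that spectrum. ∎

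On the range $0.05\le x\le5$ studied in [1], five branches give $R_\square$ to within $0.6\%$ at every supercritical density.

## IV. Applications to thin films and sensors

The electrode coefficient in (8) is $C=2\pi L/(Nl^*\theta)$. Since $\theta\to1$ at high density (Lemma 4), $C$ eventually decreases as $1/N$. The exponent $1.4$ fitted in [1] thus describes a crossover. At lower density, counting all contacts underestimates $C$ by the factor $\theta$.

For $L/l^*=4$, setting $\theta=1$ gives $C=8\pi/N$. This equals $0.168$, $0.084$ and $0.056$ at $N=150$, $300$ and $450$, whereas the fitted averages in [1] are $0.284$, $0.093$ and $0.061$. The differences have the expected sign. These devices are small, so the comparison is only indicative.

Sensitivities converge too, because concave functions with a differentiable limit have convergent derivatives. When the electrode term is a fixed positive share of $\mathcal R$, the sensitivity $\partial R^{eq}/\partial R_{m,w}$ is asymptotic to $C$, whatever $\rho$ and $R_c$ are. The junction sensitivity tends to $\partial R_\square/\partial R_c$, which is strictly increasing in $x$ by Theorem 2.

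A junction coefficient calibrated at one value of $x$ is therefore biased at every other value, however large the device. Extracting elementary resistances from several devices, as proposed in [1], should use (8) or its approximation (9).

## V. Conclusion

At every supercritical density, the resistance of a large stick network is a sheet resistance in series with an electrode term fixed by half-plane percolation. Geometry and physical parameters separate, but through a measure of infinite support. Finitely many additive branches are never exact, although they converge exponentially fast.

The results are asymptotic and give no convergence rate in $L$. They identify the electrode term when it is a non-vanishing share of the total. For fixed $R_{m,w}$ it is of order $1/L$, and for it we have only the bound (7). We do not treat the endpoints $\rho=0$ and $R_c=0$, and we do not obtain $\mu_n$ or $\theta$ in closed form.

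## Appendix A: Percolation and stationary currents

Until the last step of Appendix B, the device consists of the wires of $\omega$ centred in $Q$, so their number is Poisson.

**Lemma 4.** Let $n>n_c$.

(a) The plane and half-plane networks each have exactly one infinite cluster, almost surely. Moreover $\theta(n)>0$, and $\theta(n)\to1$ as $n\to\infty$.

(b) For some $c>0$, with probability tending to one, $Q$ contains $\lceil cL\rceil$ self-avoiding network paths that each rise by at least $L/2$, with no point lying on more than $1/c$ of them.

*Proof.* We use Roy's theorem [14]: for $n>n_c$, the probability that wires cross a $3b\times b$ rectangle lengthwise tends to one as $b\to\infty$.

Tile the plane by squares of side $2b$. Call a square *good* if wires form a circuit around it inside the concentric square of side $3b$. Gluing a bounded number of crossings shows that this has probability tending to one. The circuits of adjacent good squares intersect. Goodness has finite range, so for large $b$ the good squares dominate independent site percolation with parameter as close to one as we wish [15].

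Peierls' argument then gives three facts:

- There are circuits of good squares around every bounded set.
- Large rectangles of fixed shape are crossed with probability tending to one.
- With positive probability, an infinite path starts at the tip of a right-angled wedge and stays inside it.

With probability tending to one, there are also of order $L$ disjoint crossings of a square of side $3L/4$ [16, Theorem 11.1]. This gives (b). Uniqueness in the plane follows because any two infinite clusters meet a common circuit.

In the half-plane, place an upward-opening wedge above a given contact. Take it high enough that its circuits use only wires centred in $r_2>0$. With positive probability, a finite chain of nearby wires links the contact to the tip of the wedge. This event and percolation in the wedge are both increasing, so the FKG inequality gives $\theta>0$. Both probabilities tend to one as $n\to\infty$, so $\theta\to1$.

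By ergodicity, such wedge paths stand on the electrode arbitrarily far to the left and to the right. A high horizontal crossing joins two of them into an arch that encloses any prescribed bounded set. Any two infinite clusters meet a common arch, and so coincide. ∎

Write $W(i)=\rho\sum\int I^2ds+R_c\sum J^2$ for the total power of a pattern $i$.

**Lemma 5.** Let $i_L$ be a random pattern on the wires centred in $Q$. Suppose it satisfies (3) except at point sources whose total absolute strength has bounded mean. Suppose also that, along a sequence of sizes, $\mathbb E\,W(i_L)\to e$ and $L^{-1}\mathbb E\int d(i_L)_2\to v$. Put

$$h_L=\frac1L\int_{\mathbb R^2}i_L^{\mathbf y}\,d\mathbf y,$$

where $i_L^{\mathbf y}$ is the same construction in $Q+\mathbf y$, extended by zero. Then a subsequence of $h_L$ converges weakly to some $h\in\mathcal H$ with $\bar h_2=v$ and $\mathcal E(h)\le e$.

*Proof.* The pattern $h_L$ is stationary. A given wire is centred in $Q+\mathbf y$ for a set of $\mathbf y$ of area $L^2$. Cauchy–Schwarz and Fubini therefore give $\mathcal E(h_L)\le\mathbb E\,W(i_L)$. Fubini also shows that the mean vertical current of $h_L$ is $L^{-1}\mathbb E\int d(i_L)_2$.

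Take a weak limit in the space of stationary square-integrable patterns, without the constraint (3). Test (3) on each wire separately with a fixed function of $s$. For $h_L$, the absolute residuals have mean $O(1/L)$ per unit area. The residual is a continuous linear map from $L^2$ to $L^1$, since a wire has a finite mean number of junctions. It therefore vanishes for the weak limit. ∎

We apply Lemma 5 twice. First, send a current $1/L$ along each path of Lemma 4(b), and no current if these paths do not exist. Every element carries at most $1/(cL)$, so the mean power is bounded, and $v\ge c/2$. Hence $\sigma>0$.

Second, take the device current at unit voltage with $R_{m,w}=0$. Its power is $G$, its total source strength is $2G$, and it carries $G$ across each horizontal line between the electrodes. Thus $e=v$, and (4) gives

$$\limsup_{L\to\infty}\mathbb E\,G\le\sigma\qquad(R_{m,w}=0).\tag{A1}$$

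## Appendix B: Proof of Theorem 1

Fix $\rho$, $R_c$ and $\beta\ge0$, and put $R_{m,w}=\beta L$. Let $u\in[0,1]$ be the equilibrium potential. Its power $G$ is bounded in probability. Put $\hat j=j/\sigma$, which has mean current $(0,1)$ and mean power $R_\square$.

Let $\mathcal C_0$ be the set of lower contacts in the infinite cluster of the half-plane network. Define $\mathcal C_1$ in the same way at the upper electrode. All error terms below are in probability.

**Lemma 6.** Let $f\in C_c^\infty(0,1)$, evaluated at $r_1/L$. Then

$$\int_{2<r_2<L-2}fu\,d\hat j_1=o(L^2),\qquad \int_{1<r_2<2}fu\,d\hat j_2=\frac1\nu\sum_{\mathcal C_0}fu+o(L).\tag{B1}$$

The second formula also holds for the layer $L-2<r_2<L-1$, with $\mathcal C_1$ in place of $\mathcal C_0$.

*Proof.* Each claim has the form $\int fu\,dm=o(L^d)$. In the first, $d=2$ and $m=d\hat j_1$ on the plane network. In the second, $d=1$ and $m$ is the difference of the two measures in the formula, on the half-plane network. The upper layer is treated like the lower one.

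In both cases $m$ is stationary in $d$ directions, with finite mean variation and zero mean. It also gives zero mass to every finite cluster. To see this, use (3) with $\phi$ supported on that cluster. Take $\phi=r_1$ in the first case and $\phi=\min\{1,\max(r_2-1,0)\}$ in the second. The junction terms vanish, because the two networks agree in $r_2>1$.

Divide the region into cells $B$. These are squares of side $a$ if $d=2$, and $a\times2$ rectangles standing on the electrode if $d=1$. For each cluster $F$,

$$\left|\int_{B\cap F}fu\,dm\right|\le\|f\|_\infty|m(B\cap F)|+|m|(B\cap F)\operatorname*{osc}_{B\cap F}(fu).\tag{B2}$$

Consider the first term. Let $Z_B$ be the $|m|$-mass in $B$ of the finite clusters that extend beyond $B$ in one of the $d$ directions. Since there is only one infinite cluster,

$$\sum_F|m(B\cap F)|\le|m(B)|+2Z_B.$$

The mean ergodic theorem gives $\mathbb E|m(B)|=o(a^d)$ as $a\to\infty$. Also $\mathbb EZ_B=o(a^d)$. Indeed, the mass counted in $Z_B$ lies either within $\sqrt a$ of an adjacent cell or on a finite cluster of diameter at least $\sqrt a$.

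For the second term, call $B$ *regular* if $|m|(B)\le M$ and any two points of $B$ in the same cluster are joined by a path of resistance at most $M$. For fixed $a$, the mean $|m|$-mass carried by irregular cells tends to zero as $M\to\infty$.

Apart from $o(L^d)$ cells, the joining paths of regular cells lie in the device. For these cells $\operatorname{osc}_{B\cap F}u\le\sqrt{M\mathcal D_B}$, where $\mathcal D_B$ is the power dissipated within distance $M/\rho$ of $B$. These neighbourhoods have bounded overlap, so $\sum_B\mathcal D_B=O(G)$. Cauchy–Schwarz then gives $\sum_B\sqrt{\mathcal D_B}=O(L^{d/2})$. The oscillation of $f$ in a cell is $O(1/L)$.

Sum (B2) and divide by $L^d$. Letting $L\to\infty$, then $M\to\infty$, then $a\to\infty$ proves the lemma. ∎

*Upper bound on the resistance:* Take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$. Let $\eta(r_2)$ equal $1$ on $[2,L-2]$, vanish outside $[1,L-1]$, and be linear in between. Put $\Phi=\chi(r_1/L)\,\eta(r_2)$. For large $L$, the device and the plane network agree on the support of $\Phi$. Equation (3) for $\hat j$, with $\phi=\Phi u$, gives

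$$\Pi:=\sum_w\int\Phi\,\hat I_w\,\partial_su_w\,ds+\sum_{\rm junctions}\Phi\,\hat J_{ww'}(u_{w'}-u_w)=-\int u\,\nabla\Phi\cdot d\hat j.$$

The horizontal derivative of $\Phi$ carries a factor $1/L$, so its contribution is $o(L)$ by Lemma 6. The vertical derivative gives the two layer integrals of that lemma. By ergodicity, $\sum_{\mathcal C_1}\chi=\nu L\int\chi+o(L)$. Hence

$$\int_0^1\chi=\frac\Pi L+\frac1{\nu L}\sum_{\mathcal C_0}\chi u+\frac1{\nu L}\sum_{\mathcal C_1}\chi(1-u)+o(1).$$

Write $G=\mathcal D_{\rm in}+\mathcal D_0+\mathcal D_1$, separating the power in the wires and junctions from that at the two electrodes. By Cauchy–Schwarz and the ergodic theorem, the three terms are bounded, up to $o(1)$, by

$$\sqrt{R_\square\mathcal D_{\rm in}},\qquad\sqrt{\beta\mathcal D_0/\nu},\qquad\sqrt{\beta\mathcal D_1/\nu}.$$

If $\beta=0$, the last two terms vanish. A further use of Cauchy–Schwarz gives $\int\chi\le\sqrt{G(R_\square+2\beta/\nu)}+o(1)$. Since $\int\chi$ can be arbitrarily close to one,

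$$R^{eq}\le R_\square+2\beta/\nu+o(1).\tag{B3}$$

*Lower bound on the resistance:* For $\beta=0$, (B3) says that $G\ge\sigma-o(1)$. Together with (A1) and $G\ge0$, this gives

$$\mathbb E\,|G-\sigma|\to0\qquad(R_{m,w}=0).\tag{B4}$$

A contact counted in $K_0$ belongs to a half-plane cluster of diameter at least $L$. The density of contacts whose cluster has diameter at least $M$ decreases to $\nu$ as $M\to\infty$. The ergodic theorem therefore gives $K_0\le(\nu+o(1))L$, and likewise for $K_1$. Equations (7) and (B4) now give the reverse of (B3). Thus $R^{eq}\to R_\square+2\beta/\nu$.

*Uniformity:* Normalize $R_c=1$. The resistance is monotone in $x$ and $\beta$, and its limit is continuous. Convergence on a finite grid thus implies uniform convergence on $[x_-,x_+]\times[0,\beta_0]$.

For $\beta>\beta_0$, the lower bound from (7) is already uniform in relative terms. Homogeneity and monotonicity give

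$$R^{eq}(x,1,\beta L)\le\frac\beta{\beta_0}\,R^{eq}(x,1,\beta_0L).$$

The relative excess over $\mathcal R$ is therefore at most $\nu R_\square(x_+,1)/(2\beta_0)+o(1)$. Let $\beta_0\to\infty$.

*Fixed number of wires:* Take a sequence of independent wires in $Q$ and an independent Poisson variable $N'$ of mean $N$. Both $\{N'\le N\}$ and $\{N'\ge N\}$ have probability tending to $1/2$.

On the first event, a resistance that is too large with $N$ wires is also too large with $N'$ wires. On the second, the same holds for a resistance that is too small. Each failure probability for $N$ wires is thus at most $2+o(1)$ times its Poisson counterpart. ∎

## Appendix C: Proof of Theorem 2

Take $R_{m,w}=0$ and $R_c=1$, so that $\rho=x$. Assuming that $\mu_n$ has finite support, we show that no wire carries current. The method is to add almost parallel copies of a given wire.

*Step 1: local convergence.* Let $i_L$ be the device current at unit voltage, and let $h_L$ be as in Lemma 5. Summing the power over the elements of the device, Fubini gives

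$$L^{-2}\,\mathbb E\,W(Li_L-j)\le\mathbb E\,G-2\mathcal E(h_L,j)+\sigma.$$

By (B4), every weak limit $h$ of $h_L$ satisfies $\mathcal E(h,j)=\bar h_2=\sigma$. The right side therefore tends to zero.

Now use the square $Q-\mathbf y$, with $\mathbf y$ uniform in $Q$, and apply the voltage $L$. By the last estimate, the device currents converge in probability to $j$ on every bounded region. In particular, $j$ obeys Kirchhoff's voltage law on every cycle.

By Mecke's formula [17], adding finitely many independent wires, uniform in a bounded set of positions, gives a law that is absolutely continuous with respect to the law of $\omega$. Almost sure properties of $j$, and the convergence just proved, thus also hold after such an addition.

*Step 2: polynomial currents.* Suppose that $\mu_n$ is supported on $\lambda_1,\dots,\lambda_D$. By (5),

$$j(x)\prod_{i=1}^D(\lambda_ix+1-\lambda_i)$$

is a polynomial in $x$ with coefficients in $\mathcal H$. Almost surely it satisfies both Kirchhoff laws for all positive rational $x$, and hence identically in $x$. On each cluster it derives from a potential that is polynomial in $x$, of degree at most $D$.

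Fix a wire $w_0$ with $p\ge2$ junctions, and choose coordinates with the first axis along $w_0$. Its neighbours $v_1,\dots,v_p$ cross it at $\xi_1<\dots<\xi_p$, with angles $\varphi_r\in(0,\pi)$. These angles are almost surely distinct. Parametrize $v_r$ as $(\xi_r+s\cos\varphi_r,\ s\sin\varphi_r)$.

Just above $w_0$, the potential on $v_r$ has the form $\alpha_r(x)+\gamma_r(x)s$. Call the list $F=(\alpha_r,\gamma_r)_r$ of real polynomials the *data*. The data are *trivial* if all the $\gamma_r$ vanish and all the $\alpha_r$ are equal.

Consider a nearby wire $w$ on the line $r_2=z+\kappa r_1$, crossing exactly $v_1,\dots,v_p$. Its crossing parameters and segment lengths are

$$s_r=\frac{z+\kappa\xi_r}{\sin\varphi_r-\kappa\cos\varphi_r},$$

$$d_r=\sqrt{1+\kappa^2}\,\bigl(\xi_{r+1}+s_{r+1}\cos\varphi_{r+1}-\xi_r-s_r\cos\varphi_r\bigr).$$

Let $I_r$ be its current between crossings $r$ and $r+1$, with $I_0=I_p=0$. Put $U_r=\alpha_r+\gamma_rs_r$. Kirchhoff's laws give

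$$2I_r-I_{r-1}-I_{r+1}+x\,d_rI_r=U_{r+1}-U_r.$$

In matrix form,

$$(\Lambda+x\,\mathsf d)\,I=\Delta,\tag{C1}$$

where $\Lambda$ is the positive definite second-difference matrix, $\mathsf d=\operatorname{diag}(d_r)$ and $\Delta_r=U_{r+1}-U_r$.

**Lemma 7.** For fixed nontrivial polynomial data and almost every $(z,\kappa)$ near $(0,0)$, the solution $I(x)$ of (C1) is not a polynomial.

*Proof.* Let $M$ be the highest degree whose coefficients in $F$ are nontrivial, and write $\Delta=\sum_{m\le M}x^m\Delta^{(m)}$. If $I$ is a polynomial, its degree is less than $M$, because $\mathsf d$ is invertible. Solving (C1) order by order then gives

$$\sum_{m=0}^M(-\mathsf d\,\Lambda^{-1})^{M-m}\Delta^{(m)}=0.\tag{C2}$$

The left side is polynomial in $z$. It is analytic in $\kappa$ near $0$ and in the upper half of the unit disc. If (C2) holds on a set of positive measure, it therefore holds identically.

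Let $\kappa$ tend to $\mathrm i$ along the imaginary axis. Then $\mathsf d\to0$ and $s_r\to\mathrm ie^{-\mathrm i\varphi_r}(z+\mathrm i\xi_r)$. Equation (C2) reduces to $\Delta^{(M)}=0$ for all $z$. The coefficient of $z$ gives

$$\gamma_{r+1}^{(M)}e^{-\mathrm i\varphi_{r+1}}=\gamma_r^{(M)}e^{-\mathrm i\varphi_r}.$$

The coefficients $\gamma_r^{(M)}$ are real and the angles are distinct modulo $\pi$, so all the $\gamma_r^{(M)}$ vanish. The $\alpha_r^{(M)}$ are then equal. This contradicts the choice of $M$. ∎

*Step 3: many copies.* Put $m=2p(D+1)$ and add wires $w_1,\dots,w_m$. Let $w_i$ range over a small open neighbourhood of $w_0$ translated upwards by $i\delta$. For small $\delta$ and small neighbourhoods, these wires are disjoint and each crosses exactly $v_1,\dots,v_p$. No other junction lies between their crossings. Call the enlarged configuration $\tilde\omega$.

The data $F_0$ between $w_0$ and $w_1$ determine the currents in $w_1$ by (C1). Continuity of the potential and the current law on each $v_r$ then determine the data $F_1$ beyond $w_1$, and so on. These maps are linear in $F_0$, and $F_i$ depends only on $F_0$ and $w_1,\dots,w_i$.

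If either $F_{i-1}$ or $F_i$ is trivial, (C1) shows that $w_i$ carries no current, so $F_i=F_{i-1}$. Both triviality and nontriviality are therefore preserved.

Let $V_0$ be the $m$-dimensional space of data of degree at most $D$. Let $V_i\subset V_0$ be the subspace for which the currents in $w_1,\dots,w_i$ are polynomials. Suppose that $V_{i-1}$ contains a nontrivial element. The corresponding $F_{i-1}$ is polynomial and nontrivial, so Lemma 7 gives $\dim V_i<\dim V_{i-1}$ for almost every $w_i$. By Fubini, $V_m$ contains only trivial data for almost every $(w_1,\dots,w_m)$.

By Steps 1 and 2, the actual data in $\tilde\omega$ belong to $V_m$. They are thus trivial, and $j(\tilde\omega)$ carries no current in any of $w_0,w_1,\dots,w_m$.

*Step 4: removing the copies.* Take $x=1$. Let $u$ and $\tilde u$ be the potentials of the randomly placed device of Step 1, without and with the copies. With probability tending to one, the copies and their neighbours lie in the interior of the device.

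Put $\psi=\tilde u-u$ on the original wires. Extend $\psi$ to each copy by the constant $\psi(o)$, where $o$ is the centre of $w_0$. Since $\psi$ vanishes on the electrodes, it is an admissible variation in both minimization problems. Subtracting the two stationarity conditions gives

$$\mathcal D_\omega(\psi)\le\sum_{\text{new junctions }P}|\tilde J(P)|\,|\psi(P)-\psi(o)|.$$

Here $\mathcal D_\omega$ is the power on the original network, $\tilde J$ is the junction current of $\tilde u$, and $\psi(P)$ is read on the original wire.

In $\omega$, each $P$ is joined to $o$ through $w_0$, one junction and one neighbour. This path has resistance at most $3$, so $|\psi(P)-\psi(o)|^2\le3\mathcal D_\omega(\psi)$. Hence

$$\mathcal D_\omega(\psi)\le3\Bigl(\sum_P|\tilde J(P)|\Bigr)^2.$$

By Steps 1 and 3, the right side tends to zero in probability. The currents $j(\omega)$ and $j(\tilde\omega)$ therefore agree on $w_0$, where both vanish.

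This applies to every wire with at least two junctions, and the other wires carry no current by (3). Hence $j=0$, which contradicts $\bar j_2=\sigma>0$. The support of $\mu_n$ is infinite. ∎
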